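\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\lex}{<_{\mathrm{lex}}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\down}{{\downarrow}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\PFA}{\mathrm{PFA}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Seq}[1]{\langle #1 \rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Minimal orders under PFA]{Minimal non-$\sigma$-scattered Linear Orders under the Proper Forcing Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ishiu and Moore proved that under $\PFA^+$ every minimal non-$\sigma$-scattered linear order is a set of reals or a Countryman line.
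We show that $\PFA$ does not imply this.
In fact, relative to a supercompact cardinal, $\PFA$ is consistent with the existence of minimal non-$\sigma$-scattered linear orders of all regular uncountable cardinalities.
We also prove in $\ZFC$ that no other cardinality can occur.
\end{abstract}
\maketitle

\section{Introduction}

A linear order is \emph{scattered} if the rationals do not embed into it, and \emph{$\sigma$-scattered} if countably many scattered suborders cover it.
Laver \cite{Laver} proved that embeddability well quasi-orders the $\sigma$-scattered orders, and he asked how the remaining order types behave.
A non-$\sigma$-scattered order is called \emph{minimal} if it embeds into each of its non-$\sigma$-scattered suborders.

The Proper Forcing Axiom provides two kinds of minimal orders: the sets of reals of size $\aleph_1$ \cite{reals,Baumgartner_PFA} and the Countryman lines \cite{AS}.
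Under a stronger axiom there are no others.

\begin{thm}[\cite{IM}]\label{IM}
Assume $\PFA^+$. Then every minimal non-$\sigma$-scattered linear order is either isomorphic to a set of reals of size $\aleph_1$ or is a Countryman line.
\end{thm}
\noindent
Here $\PFA^+$ adds to $\PFA$ the requirement that the filter interpret a given name for a stationary subset of $\omega_1$ as a stationary set.
Theorem \ref{IM} leaves the following question open, although we have not seen it posed in print.

\begin{question}\label{Q1}
Does $\PFA$ imply the conclusion of Theorem \ref{IM}?
\end{question}

Under $\PFA^+$, every non-$\sigma$-scattered order has a non-$\sigma$-scattered suborder of size $\aleph_1$ \cite{IM}.
This reflection can fail under $\PFA$.
Indeed, $\PFA$ is consistent with a non-reflecting stationary subset of $\omega_2$ consisting of ordinals of countable cofinality \cite{Beaudoin}, and a lexicographically ordered ladder system on such a set is a counterexample.
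But these orders are not minimal; see \cite[Section 6]{LM}.

Lamei Ramandi \cite{LR1,LR2} forced minimal orders of size $\aleph_1$ which contain neither an uncountable set of reals nor an Aronszajn line.
Lamei Ramandi and Moore \cite[Question 6.2]{LM} asked whether a minimal order can have any size other than $\aleph_1$.
Cummings, Eisworth and Moore found examples at successor cardinals, both by forcing and in $\mathbf{L}$, and Shalev extended the latter result.

\begin{thm}[\cite{CEM,Shalev}]\label{inL}
Assume $\mathbf{V}=\mathbf{L}$, and $\kappa$ is a regular uncountable cardinal which is not weakly compact.
Then there is a minimal non-$\sigma$-scattered linear order of size $\kappa$.
\end{thm}
\noindent
The examples in \cite{CEM,Shalev} are $\kappa$-Aronszajn lines.
In particular they contain neither $\kappa$ nor its reverse $\kappa^*$.
They do not settle Question \ref{Q1}.
For instance, $\PFA$ implies that there are no $\aleph_2$-Aronszajn trees \cite{Baumgartner_PFA}, so an example of size $\aleph_2$ has to be of a different kind.
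Theorem \ref{inL} also says nothing about singular cardinals, and so the general form of the question from \cite{LM} remains.

\begin{question}\label{Q2}
Which cardinals can be the size of a minimal non-$\sigma$-scattered linear order?
\end{question}

We answer both questions.
Our main theorem is the following.

\begin{thm}\label{main}
Assume $\kappa$ is a regular uncountable cardinal and $\kappa^{<\kappa}=\kappa$.
There is a $\kappa$-strategically closed poset $P(\kappa)$ of size at most $2^\kappa$, with the $\kappa^+$-chain condition, such that the following hold.
\begin{enumerate}
\item $P(\kappa)$ forces that there is a minimal non-$\sigma$-scattered linear order of size $\kappa$, all of whose suborders of size $\kappa$ contain $\kappa$ or $\kappa^*$.
\item If $\kappa\geq\aleph_2$ and $\PFA$ holds, then $P(\kappa)$ forces $\PFA$.
\end{enumerate}
\end{thm}
\noindent
Since $\PFA$ implies $2^{\aleph_1}=\aleph_2$ (Todorcevic and Veli\v{c}kovi\'c; see \cite{Velickovic}), the theorem applies to $\kappa=\aleph_2$ over any model of $\PFA$.
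So if $\PFA$ is consistent, the answer to Question \ref{Q1} is negative.
In the resulting model there is a minimal order of size $\aleph_2$ even though $\aleph_2$ has the tree property.

In the other direction we prove a compactness theorem in $\ZFC$.

\begin{thm}\label{singular}
Assume $L$ is a linear order of singular cardinality, and all suborders of $L$ of smaller cardinality are $\sigma$-scattered.
Then $L$ is $\sigma$-scattered.
In particular, every minimal non-$\sigma$-scattered linear order has regular cardinality.
\end{thm}

This is the only restriction, even in the presence of $\PFA$.

\begin{thm}\label{all}
If a supercompact cardinal is consistent, then so is $\PFA$ together with the following statement.
The sizes of the minimal non-$\sigma$-scattered linear orders are exactly the regular uncountable cardinals.
\end{thm}

The proofs use several earlier ideas.
Two techniques are from \cite{LR2}.
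One is to shoot clubs which make the thin subtrees of a generic tree $\sigma$-scattered.
The other is to keep the whole tree non-$\sigma$-scattered by adding a diagonal branch together with all its images.
Translations of sequences, and the way they produce embeddings into suborders, are from the analysis of frozen cones in \cite{CEM}.
The preservation of $\PFA$ follows the method of Beaudoin \cite{Beaudoin} and Yoshinobu \cite{Y1,Y2}.
The proof of Theorem \ref{singular} follows the pattern of Shelah's singular compactness theorem \cite{Shelah,Hodges}.
The main new difficulty is that a condition mentions uncountably many subtrees, so the diagonal branch cannot be built in $\omega$ steps.
This is handled in Lemma \ref{escape}.

\section{Preliminaries}

In this section we give a combinatorial test for being $\sigma$-scattered.
It plays the role which the capturing invariant of \cite{IM} plays in earlier work.

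A \emph{word} is a function from an ordinal into $\omega$.
The length of a word $t$ is denoted by $|t|$, and $s\cat t$ is the concatenation of $s$ and $t$.
For $n\in\omega$, the word $t+n$ is obtained by adding $n$ to every letter of $t$, and $\Seq{n}^\alpha$ is the word of length $\alpha$ with constant value $n$.
We let $s\lex t$ if $s\subsetneq t$, or if $s(\xi)<t(\xi)$ at the first place $\xi$ where they differ.
Sets of words are always linearly ordered by $\lex$.

By a \emph{tree} we mean a set of words which is closed under initial segments.
The tree of all initial segments of members of $X$ is denoted by $\down X$.
If $S$ is a tree, then $S_\gamma$ and $S_{\leq\gamma}$ consist of its words of length $\gamma$ and of length at most $\gamma$, respectively.

We use two classical facts about scattered orders \cite{Hausdorff}.
They are closed under finite unions and under sums indexed by scattered orders.
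Moreover, a scattered order of regular size $\kappa$ contains $\kappa$ or $\kappa^*$.

\begin{defn}
Assume $S$ is a tree and $h:S\longrightarrow\omega$.
An \emph{error} of $h$ along $t\in S$ is an ordinal $\xi<|t|$ such that $t(\xi)\neq h(t\rest\xi)$.
We call $h$ a \emph{predictor} for $S$ if it makes finitely many errors along each $t\in S$.
If $S$ has a predictor, we say that $S$ is \emph{predictable}.
\end{defn}

In order to check that $h$ is a predictor, it suffices to show that for every $t\in S$ of limit length the errors along $t$ are bounded in $|t|$.
This is because a word with infinitely many errors can be restricted to the supremum of the first $\omega$ of them.
Subtrees of predictable trees are predictable.
Also, a word is determined by its length, its errors and its letters at the errors.
So if $\delta$ is infinite, a predictable tree of words of length at most $\delta$ has size at most $|\delta|$.

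\begin{lem}\label{test}
A set $X$ of words is $\sigma$-scattered if and only if $\down X$ is predictable.
\end{lem}
\begin{proof}
Assume $h$ is a predictor for $S=\down X$.
For $v\in S$, let $S(v,n)$ be the set of all $t\in S$ extending $v$ along which $h$ makes at most $n$ errors in $[|v|,|t|)$.
We show by induction on $n$ that these sets are scattered.
This suffices, since $S=\bigcup_n S(\emptyset,n)$.

The set $S(v,0)$ is well ordered by $\subseteq$, and hence by $\lex$.
The set $S(v,n+1)$ is partitioned into convex pieces of two kinds.
These are the singletons $\{u\}$ with $u\in S(v,0)$, and the sets $S(u\cat\Seq{k},n)$ with $u\in S(v,0)$, $k\neq h(u)$ and $u\cat\Seq{k}\in S$.
The singletons and the pieces with $k<h(u)$ are arranged in a well order.
The pieces with $k>h(u)$ are arranged in a conversely well ordered sum of subsets of $\omega$.
Therefore $S(v,n+1)$ is scattered.

For the converse, first assume $K$ is a scattered set of words.
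Let $D_0=\down K$, let $D_{\alpha+1}$ be the set of words with two incomparable extensions in $D_\alpha$, and take intersections at limit stages.
Suppose this decreasing sequence of trees stabilizes at a non-empty tree $D$.
Then every word in $D$ has three pairwise incomparable extensions in $D$.
So we can choose $v_e,m_e\in D$ for $e\in 2^{<\omega}$ such that $v_{e0}\lex m_e\lex v_{e1}$ are pairwise incomparable extensions of $v_e$.
Extending each $m_e$ to a member of $K$ gives a copy of the rationals, which is a contradiction.

Thus every $v\in\down K$ has a rank $\rk(v)$, defined by $v\in D_{\rk(v)}\setminus D_{\rk(v)+1}$.
The rank does not increase when a word is extended.
There is at most one $k$ such that $v\cat\Seq{k}$ is in $\down K$ and has the same rank as $v$.
Let $h_K(v)$ be this $k$, or $0$ if there is none.

Now assume $X=\bigcup_n K_n$, where each $K_n$ is scattered.
For $v\in\down X$, let $n(v)$ be the least $n$ with $v\in\down K_n$, and let $h(v)=h_{K_{n(v)}}(v)$.
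For a fixed $t\in\down X$, the numbers $n(t\rest\xi)$ are non-decreasing and at most $n(t)$.
At each error along $t$, either this number increases, or it stays the same and the corresponding rank decreases.
Hence there are finitely many errors.
\end{proof}

The next lemma lets us pass through limit lengths.

\begin{lem}\label{paste}
Assume $\delta$ is a limit ordinal, $S$ is a tree of words of length at most $\delta$, $C$ is closed and unbounded in $\delta$, and $Y$ is a set of words of length $\delta$.
Assume the following hold.
\begin{enumerate}
\item $S_{\leq\gamma}$ is predictable for all $\gamma<\delta$.
\item If $\gamma<\gamma'$ are in $C$, then distinct members of $Y$ differ somewhere in $[\gamma,\gamma')$.
\item If $\eta\leq\delta$ is a limit point of $C$, then every word in $S_\eta$ agrees with a member of $Y$ on a final segment of $\eta$.
\end{enumerate}
Then $S$ is predictable.
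\end{lem}
\begin{proof}
For each $\gamma\in C$ fix a predictor $h_\gamma$ for $S_{\leq\gamma}$.
Assume $v\in S$ and $|v|<\delta$.
Say that $v$ \emph{follows} $y\in Y$ if there are $\gamma<\gamma'\leq|v|$ in $C$ such that $v$ and $y$ agree on $[\gamma,|v|)$.
By (2), $v$ follows at most one member of $Y$.
If $v$ follows $y$, let $h(v)=y(|v|)$.
If $v$ follows no member of $Y$, let $h(v)=h_\gamma(v)$, where $\gamma$ is the least element of $C$ above $|v|$.
The values of $h$ on $S_\delta$ are irrelevant.

Let $t\in S$ have limit length $\eta$.
If $\eta$ is a limit point of $C$, then by (3) all sufficiently long proper initial segments of $t$ follow the same $y$.
So the errors along $t$ are bounded.

Otherwise, fix $\xi_0<\eta$ with $C\cap[\xi_0,\eta)=\emptyset$, and let $\gamma=\min(C\setminus\eta)$.
If $\xi_0\leq\xi\leq\xi'<\eta$ and $t\rest\xi'$ follows $y$, then so does $t\rest\xi$.
So there are two possibilities.
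Either all of these initial segments follow the same $y$, and then there are no errors in $[\xi_0,\eta)$.
Or $h$ agrees with $h_\gamma$ on all sufficiently long proper initial segments of $t$, and then the errors are bounded because $t\in S_{\leq\gamma}$.
\end{proof}

Note that the set of all constant words of length $\delta$ satisfies (2) for every $C$.

\section{Approximations to the Tree}

In this section and the next one, $\kappa$ is a regular uncountable cardinal with $\kappa^{<\kappa}=\kappa$.
Our minimal order will be a generic tree $T$ of words of length less than $\kappa$, which is closed under concatenation and under adding $1$.
Here we describe its initial parts.
Recall that an ordinal $\delta$ is \emph{indecomposable} if $\xi+\delta=\delta$ for all $\xi<\delta$.

\begin{defn}\label{stem}
Assume $\delta<\kappa$ is infinite and indecomposable.
A \emph{stem of height $\delta$} is a predictable tree $A$ of words of length at most $\delta$ such that the following hold.
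\begin{enumerate}
\item $\Seq{0}^\delta\in A$.
\item If $t\in A$, then $t+1\in A$.
\item If $s,t\in A$ and $|s|<\delta$, then $s\cat t\in A$.
\item Every word in $A_\omega$ is eventually constant.
\end{enumerate}
A stem $B$ \emph{end-extends} $A$ if $B_{\leq\delta}=A$.
\end{defn}

Every stem has size less than $\kappa$, so there are at most $\kappa$ stems.
The only purpose of (4) is to provide a least stem.
It consists of the finite words and the eventually constant words of length $\omega$.

\begin{lem}\label{successor}
Every stem $A$ of height $\delta$ is end-extended by a stem of height $\delta\cdot\omega$.
\end{lem}
\begin{proof}
Let $A^*$ be the set of all finite concatenations of words in $A$.
This is a tree which is closed under concatenation and under adding $1$.
By Definition \ref{stem}(3), each of its words can be written uniquely as $t_0\cat\cdots\cat t_m$, where all factors are in $A$, $|t_i|=\delta$ for $i<m$, and $|t_m|<\delta$.
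In particular $A^*_{\leq\delta}=A$.
If $h$ is a predictor for $A$, then $t_0\cat\cdots\cat t_m\mapsto h(t_m)$ is a predictor for $A^*$.

Add to $A^*$ the words $s\cat\Seq{n}^{\delta\cdot\omega}$, for $s\in A^*$ and $n\in\omega$.
The resulting tree satisfies (1)--(4).
It is predictable by Lemma \ref{paste}, applied with $C=\{\delta\cdot m:m\in\omega\}$ and the constant words.
\end{proof}

Now assume $\rho<\kappa$ is a limit ordinal and $\Seq{A^i:i<\rho}$ is a sequence of stems, each of which end-extends the earlier ones.
Assume the supremum $\delta$ of their heights is not attained, and let $A=\bigcup_{i<\rho}A^i$.
If $x$ is a word of length $\delta$ whose proper initial segments are in $A$, we define
\[
A[x]=A\cup\{s\cat\Seq{n}^\delta: s\in A,\ n\in\omega\}\cup\{s\cat(x+n): s\in A,\ n\in\omega\}.
\]

\begin{lem}\label{limitstem}
Every word of length $\delta$ in $A[x]$ agrees on a final segment of $\delta$ with a constant word or with some $x+n$.
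If $A[x]$ is predictable, then it is a stem of height $\delta$ which end-extends every $A^i$.
\end{lem}
\begin{proof}
Assume $s\in A$, and let $\gamma>|s|$ be the height of some $A^i$.
Then $|s|+\xi=\xi$ for all $\xi\geq\gamma$.
So if $|y|=\delta$, the word $s\cat y$ has length $\delta$ and agrees with $y$ on $[\gamma,\delta)$.
This proves the first assertion.
The tree $A$ is closed under concatenation and under adding $1$, so it contains the proper initial segments of all the new words.
Conditions (1)--(4) of Definition \ref{stem} are now immediate from the definition of $A[x]$.
\end{proof}

\section{Making $T$ Minimal}

The forcing in this section adds $T$, and makes $\sigma$-scattered every subtree of $T$ which is small in the following sense.

\begin{defn}
Assume $T$ is a tree.
A subtree $U\subseteq T$ is \emph{small} if for all $s\in T$ and $n\in\omega$ there is $t\in T$ with $s\cat(t+n)\notin U$.
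\end{defn}
\noindent
This property of $T$ and $U$ is absolute.

Let $\chi=2^\kappa$.
We define posets $P_\alpha$ for $\alpha\leq\chi$ by recursion.
Each condition has a stem, and $\dot T$ is the name for the union of the stems in the generic filter.
For each $\beta<\chi$ we also choose a $P_\beta$-name $\dot U_\beta$ for a small subtree of $\dot T$.
The choice is specified after Lemma \ref{cc}.

\begin{defn}\label{P}
A condition $p\in P_\alpha$ consists of the following.
\begin{enumerate}
\item A stem $A^p$, whose height is denoted by $\delta_p$.
\item A set $D_p\subseteq\alpha$ of size less than $\kappa$.
\item For each $\beta\in D_p$, a closed and possibly empty set $c_p^\beta\subseteq\delta_p+1$ of limit ordinals.
\end{enumerate}
Let $p\rest\beta$ be the result of discarding the coordinates outside $\beta$.
For each $\beta\in D_p$ we require that $p\rest\beta\in P_\beta$ and
\[
p\rest\beta\Vdash\text{``every word in $\dot U_\beta$ whose length is in $c^\beta_p$ is eventually constant.''}
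\]
We let $q\leq p$ if $A^q$ end-extends $A^p$, $D_p\subseteq D_q$, and $c_q^\beta\cap(\delta_p+1)=c_p^\beta$ for all $\beta\in D_p$.
Finally, $P(\kappa)=P_\chi$.
\end{defn}

Assume $\beta\leq\alpha$, $p\in P_\alpha$, and $r\leq p\rest\beta$ is in $P_\beta$.
Let $r*p$ be obtained by adding to $r$ the coordinates $c_p^\gamma$ for $\gamma\in D_p\setminus\beta$.
By induction on $\gamma\leq\alpha$, $(r*p)\rest\gamma$ is a condition extending $p\rest\gamma$.
So $r*p$ is a common extension of $r$ and $p$.
It follows that $P_\beta$ is a complete suborder of $P_\alpha$.
Taking $\beta=0$ and using Lemma \ref{successor}, we see that every condition has an extension of greater height.

Assume $\vec p=\Seq{p_i:i<\rho}$ is a descending sequence in $P_\alpha$, where $\rho<\kappa$ is a limit ordinal.
Descending sequences are allowed to repeat terms.
Let $A$, $D$ and $c^\beta$ be the unions of the sets $A^{p_i}$, $D_{p_i}$ and $c^\beta_{p_i}$, respectively, and let $\delta$ be the supremum of the heights.
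We define
\[
\Lambda(\vec p)=
\begin{cases}
(A,\ D,\ \Seq{c^\beta:\beta\in D}) & \text{if $\delta$ is attained,}\\
(A[\Seq{0}^\delta],\ D,\ \Seq{c^\beta\cup\{\delta\}:\beta\in D}) & \text{otherwise.}
\end{cases}
\]
We say that $\vec p$ is \emph{continuous} if $p_j=\Lambda(\vec p\rest j)$ for all limit $j<\rho$.

\begin{lem}\label{limits}
If $\cf(\rho)=\omega$ or $\vec p$ is continuous, then $\Lambda(\vec p)$ is a condition which extends every $p_i$.
\end{lem}
\begin{proof}
If $\delta$ is attained, the first coordinate of $\Lambda(\vec p)$ is a stem.
Assume it is not attained.
We apply Lemma \ref{paste} to $A[\Seq{0}^\delta]$ and the constant words.
All words of length $\delta$ in this tree are eventually constant.
So if $\cf(\rho)=\omega$, any cofinal $C\subseteq\delta$ of order type $\omega$ works.

If $\vec p$ is continuous, let $C=\{\delta_{p_i}:i<\rho\}$.
Assume $\eta<\delta$ is a limit point of $C$, and let $j$ be least with $\delta_{p_j}\geq\eta$.
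Then $j$ is a limit ordinal and the earlier heights are cofinal in $\eta$.
By continuity, $\delta_{p_j}=\eta$ and all words of length $\eta$ in $A^{p_j}$ are eventually constant.
So $C$ is closed and Lemma \ref{paste} applies.
In all cases the first coordinate of $q=\Lambda(\vec p)$ is a stem.

For $\beta\in D_{p_i}$ we have $c_q^\beta\cap(\delta_{p_i}+1)=c^\beta_{p_i}$, and hence $c_q^\beta$ is closed.
We check by induction on $\beta$ that $q\rest\beta$ is a condition below every $p_i\rest\beta$.
If this holds for $\beta\in D$, then $q\rest\beta$ forces the requirement of Definition \ref{P} for all lengths in $c^\beta$.
If $\delta$ was added, the requirement holds at $\delta$ because $q\rest\beta$ forces that all words in $\dot T_\delta$ are eventually constant.
\end{proof}

Thus the player who moves at limit stages can keep any descending sequence of length less than $\kappa$ going by playing $\Lambda$.
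This is what we mean by saying that $P_\alpha$ is $\kappa$-strategically closed.
In particular, $P_\alpha$ adds no sequences of ordinals of length less than $\kappa$, and the heights in the generic filter are cofinal in $\kappa$.

\begin{lem}\label{cc}
$P_\alpha$ has size at most $\chi$ and satisfies the $\kappa^+$-chain condition.
\end{lem}
\begin{proof}
The size is at most $\chi^{<\kappa}=\chi$.
Since $\kappa^{<\kappa}=\kappa$, the $\Delta$-system lemma shows that among any $\kappa^+$ conditions there are two, $p$ and $q$, which have the same stem and agree on $D_p\cap D_q$.
By induction on $\beta$, the union of $p\rest\beta$ and $q\rest\beta$ is a condition extending both.
\end{proof}

There are $\kappa$ words of length less than $\kappa$.
By Lemma \ref{cc} there are at most $\chi^\kappa=\chi$ nice names for sets of such words.
Since $\cf(\chi)>\kappa$, each nice $P_\chi$-name of this kind is a $P_\beta$-name for some $\beta<\chi$.
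By the usual bookkeeping, we choose the names $\dot U_\beta$ so that every small subtree of $T$ in the final extension is the interpretation $U_\beta$ of one of them.
When the name proposed by the bookkeeping does not denote a small subtree, $\dot U_\beta$ denotes the empty tree.

\begin{lem}\label{small}
$P_\chi$ forces that every small subtree of $T$ is predictable.
\end{lem}
\begin{proof}
Let $G$ be generic, and consider $U_\beta$.
Let $C$ be the union of the sets $c^\beta_p$ for $p\in G$ with $\beta\in D_p$.
Any condition can be extended to have $\beta$ in its domain, by using the empty set.
Applying $\Lambda$ to an $\omega$-sequence with increasing heights adds a new point to $c^\beta$.
So $C$ is closed and unbounded in $\kappa$.
All words of $U_\beta$ with length in $C$ are eventually constant.
Each $(U_\beta)_{\leq\gamma}$ with $\gamma<\kappa$ is contained in a stem, and hence is predictable.
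Now apply Lemma \ref{paste} with $\delta=\kappa$ and the constant words.
\end{proof}

It remains to see that $T$ itself does not become $\sigma$-scattered.
For this we need a word which leaves all the trees $U_\beta$ mentioned by a given condition.
We build it in a transfinite recursion, one requirement at a time.
At each limit stage, the part built so far and all its images enter the tree as new words.
Meanwhile, deciding facts about $\dot U_\beta$ may have lengthened the closed sets at coordinates below $\beta$, so the new words must already have left the corresponding trees.
We arrange this by treating the coordinates in increasing order, and using induction on the length of the iteration.

\begin{lem}\label{escape}
Assume $\alpha\leq\chi$ and $p\in P_\alpha$.
There are $q\leq p$ in $P_\alpha$ and $w\in A^q$ such that for all $\beta\in D_p$, $s\in A^p$ and $n\in\omega$,
\[
q\rest\beta\Vdash s\cat(w+n)\notin\dot U_\beta.
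\]
\end{lem}
\begin{proof}
We use induction on $\alpha$.
There is nothing to prove if $D_p$ is empty.
Otherwise, enumerate $D_p\times A^p\times\omega$ as $\Seq{(\beta_i,s_i,n_i):i<\rho}$ in such a way that the ordinals $\beta_i$ are non-decreasing.
Note that $\rho<\kappa$.

We construct a descending sequence $\Seq{p_i:i\leq\rho}$ in $P_\alpha$, whose heights $\delta_i$ are strictly increasing and continuous.
We also construct a $\subseteq$-increasing sequence of words $x_i\in A^{p_i}$ with $|x_i|=\delta_i$.
We start with $p_0=p$ and $x_0=\Seq{0}^{\delta_p}$, and we maintain the following.
\begin{itemize}
\item[(a)] $p_{i+1}\rest\beta_i\Vdash s_i\cat(x_{i+1}+n_i)\notin\dot U_{\beta_i}$.
\item[(b)] If $\gamma\in D_{p_i}\cap\beta_i$, $s\in A^{p_i}$ and $n\in\omega$, then $p_{i+1}\rest\gamma\Vdash s\cat(x_{i+1}+n)\notin\dot U_\gamma$.
\item[(c)] $x_{i+1}$ is not constant on $[\delta_i,\delta_{i+1})$.
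\item[(d)] If $\gamma\geq\beta_i$ for all $i<j$, then $\gamma\in D_{p_j}$ if and only if $\gamma\in D_p$, and in this case $c^\gamma_{p_j}=c^\gamma_p$.
\item[(e)] If $j$ is a limit ordinal, then $A^{p_j}=(\bigcup_{i<j}A^{p_i})[x_j]$.
\end{itemize}

First assume $p_i$ and $x_i$ are given.
We work in $P_{\beta_i}$, below $p_i\rest\beta_i$.
The word $u=s_i\cat(x_i+n_i)$ belongs to the stem of every extension of height greater than $\delta_i$.
Since $\dot U_{\beta_i}$ is forced to be small, there are an extension $r_0$ and a word $t\in A^{r_0}$ such that
\[
r_0\Vdash u\cat(t+n_i)\notin\dot U_{\beta_i}.
\]
We may assume that the height of $r_0$ exceeds both $\delta_i$ and $|t|$.
Let $y=x_i\cat t$.
Then $s\cat(y+n)\in A^{r_0}$ for all $s\in A^{p_i}$ and $n\in\omega$.

Since $\beta_i<\alpha$, the induction hypothesis applies to $r_0\in P_{\beta_i}$.
It gives $r_1\leq r_0$ in $P_{\beta_i}$ and a word $w'\in A^{r_1}$.
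For $\gamma,s,n$ as in (b), the condition $r_1\rest\gamma$ forces that the word
\[
s\cat((y\cat w')+n)=(s\cat(y+n))\cat(w'+n)
\]
is not in $\dot U_\gamma$.
Take $r_2\leq r_1$ in $P_{\beta_i}$ of greater height, and call this height $\delta_{i+1}$.
Let
\[
p_{i+1}=r_2*p_i,\qquad x_{i+1}=y\cat w'\cat\Seq{0,1}\cat\Seq{0}^{\delta_{i+1}}.
\]
Then $x_{i+1}\in A^{p_{i+1}}$ has length $\delta_{i+1}$.
A word which is outside a tree has no extension in that tree, so (a) and (b) hold.
The letters $0,1$ ensure (c), and (d) holds because we only changed the stem and the coordinates below $\beta_i$.

Now assume $j\leq\rho$ is a limit ordinal.
Let $\delta_j=\sup_{i<j}\delta_i$ and $x_j=\bigcup_{i<j}x_i$, and define $A^{p_j}$ by (e).
We apply Lemma \ref{paste} to this tree, with $C=\{\delta_i:i<j\}$ and
\[
Y=\{\Seq{n}^{\delta_j}:n\in\omega\}\cup\{x_j+n:n\in\omega\}.
\]
Hypothesis (1) holds because the earlier $A^{p_i}$ are stems, and (2) follows from (c).
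Hypothesis (3) follows from Lemma \ref{limitstem} and from (e) at the limit stages $k\leq j$.
Therefore $A^{p_j}$ is a stem.

Let $D_{p_j}=\bigcup_{i<j}D_{p_i}$.
Call $\gamma\in D_{p_j}$ \emph{active} if $\gamma<\beta_i$ for some $i<j$.
If $\gamma$ is active, let $c^\gamma_{p_j}$ be the union of the earlier sets $c^\gamma_{p_i}$ together with the point $\delta_j$.
If it is not active, then by (d) its coordinate has never changed, and we let $c^\gamma_{p_j}=c^\gamma_p$.
All these sets are closed.

We show by induction on $\gamma$ that $p_j\rest\gamma$ is a condition below $p_i\rest\gamma$ for all $i<j$.
The only point to check is the requirement of Definition \ref{P} at the length $\delta_j$, for an active $\gamma$.
A word of length $\delta_j$ in $A^{p_j}$ which is not eventually constant has the form $s\cat(x_j+n)$, where $s$ is in an earlier stem.
Since the $\beta_i$ are non-decreasing, there is $i<j$ such that $\gamma\in D_{p_i}\cap\beta_i$ and $s\in A^{p_i}$.
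By (b), $p_j\rest\gamma$ forces that the initial segment $s\cat(x_{i+1}+n)$ of this word is not in $\dot U_\gamma$.
So it forces that the word itself is not in $\dot U_\gamma$, as required.

This finishes the construction.
By (a), $q=p_\rho$ and $w=x_\rho$ are as desired.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $G\subseteq P_\chi$ be generic, and work in $\mathbf{V}[G]$.
The tree $T$ has size $\kappa$, and it is closed under concatenation and under adding $1$.

We first show that if $X\subseteq T$ and $\down X$ is not small, then $T$ embeds into $X$.
Fix $s\in T$ and $n\in\omega$ such that $s\cat(t+n)\in\down X$ for all $t\in T$.
Define
\[
\phi(t)=s\cat\big(((t+1)\cat\Seq{0})+n\big)\in\down X.
\]
If $t\lex t'$, then $\phi(t)$ and $\phi(t')$ are incomparable under $\subseteq$, and $\phi(t)\lex\phi(t')$.
This is clear if $t$ and $t'$ are incomparable.
If $t\subsetneq t'$, it holds because $0<t'(|t|)+1$.
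So any map which sends each $t$ to an extension of $\phi(t)$ in $X$ is an embedding.

Next, suppose that $T=\bigcup_{m\in\omega}K_m$, where each $K_m$ is scattered.
Since $T$ contains $\omega^{<\omega}$, it is not scattered, so it embeds into no $K_m$.
Hence every $\down K_m$ is small, and equals $U_{\beta_m}$ for some $\beta_m$.
The sequence $\Seq{\beta_m:m\in\omega}$ is in $\mathbf{V}$.
So some condition $p$ forces $\dot T=\bigcup_m\dot U_{\beta_m}$, and we may assume that every $\beta_m$ is in $D_p$.
Lemma \ref{escape}, used with $s=\emptyset$ and $n=0$, gives $q\leq p$ and $w\in A^q$ such that $q$ forces $w\notin\bigcup_m\dot U_{\beta_m}$.
This contradiction shows that $T$ is not $\sigma$-scattered.

If $X\subseteq T$ is not $\sigma$-scattered, then by Lemmas \ref{test} and \ref{small}, $\down X$ is not small.
So $T$ embeds into $X$.
Therefore $T$ is minimal.

Finally, assume $X\subseteq T$ has size $\kappa$.
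If $X$ is $\sigma$-scattered, it has a scattered subset of size $\kappa$, which contains $\kappa$ or $\kappa^*$.
Otherwise $X$ contains a copy of $T$, and $\{\Seq{0}^\xi:\xi<\kappa\}\subseteq T$ has order type $\kappa$.
\end{proof}

\section{Preserving $\PFA$}

Strategic closure alone does not preserve $\PFA$.
What we use is that the limit $\Lambda$ does not depend on the way in which it is approached.
Lemmas \ref{PFA} and \ref{iteration} are variants of results in \cite{Y1,Y2}, and we include proofs in the form we need.

We identify conditions which extend each other.
Two descending sequences are \emph{equivalent} if every term of each one is extended by a term of the other.

\begin{defn}
A \emph{limit operation} on a poset $P$ is a function $\Lambda$ which assigns a lower bound to every descending sequence of countable limit length, such that the following hold.
\begin{enumerate}
\item $\Lambda$ takes the same value on equivalent sequences.
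\item The value of $\Lambda$ on a constant sequence is its only term.
\item If $\Seq{p_i:i<\omega_1}$ is descending and $p_j=\Lambda(\Seq{p_i:i<j})$ for all limit $j<\omega_1$, then this sequence has a lower bound.
\end{enumerate}
\end{defn}

If $\kappa\geq\aleph_2$, then by Lemma \ref{limits} the function $\Lambda$ of the previous section is a limit operation on $P(\kappa)$.
So the next lemma completes the proof of Theorem \ref{main}.

\begin{lem}\label{PFA}
Assume $\PFA$ holds and $P$ has a limit operation $\Lambda$.
Then $P$ forces $\PFA$.
\end{lem}
\begin{proof}
Let $\dot Q$ be a name for a proper poset, and let $\dot E_\xi$, for $\xi<\omega_1$, be names for dense open subsets of it.
We find a condition which forces that some filter meets every $\dot E_\xi$.
This suffices, since the same argument works below any condition.

If $G*H$ is generic for $P*\dot Q$, define a poset $R$ in $\mathbf{V}[G*H]$ as follows.
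Its conditions are the descending sequences $\Seq{p_i:i\leq\rho}$ of elements of $G$, with $\rho<\omega_1$, which have the following property.
For each limit $j\leq\rho$ there is a descending $\omega$-sequence $a\in\mathbf{V}$ which is equivalent to $\Seq{p_i:i<j}$ and satisfies $\Lambda(a)=p_j$.
The order is end-extension.
A condition can be prolonged by any element of $G$ below its last term.
It can also be prolonged by repeating its last term any countable number of times.

We claim that $W=P*\dot Q*\dot R$ is proper.
Let $N\prec H_\theta$ be countable and contain the relevant objects, where $\theta$ is a sufficiently large regular cardinal.
Let $(p,\dot q,\dot r)\in W\cap N$.
Choose a descending sequence $a=\Seq{a_n:n\in\omega}$ in $P\cap N$ below $p$ which meets every dense subset of $P$ in $N$.
Let $p^*=\Lambda(a)$, and let $\dot q^*$ be forced by $p^*$ to be an $(N[\dot G],\dot Q)$-generic extension of $\dot q$.

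Assume $(p^*,\dot q^*)\in G*H$.
Then $N[G*H]\cap P=N\cap P$, and every member of $G\cap N$ is extended by some $a_n$.
Choose a descending sequence in $R\cap N[G*H]$, starting with the interpretation of $\dot r$, which meets every dense subset of $R$ in $N[G*H]$.
Its union is a sequence of limit length with terms in $G\cap N$.
By density, every $a_n$ is extended by one of these terms.
So the union is equivalent to $a$, and appending $p^*$ to it gives an $(N[G*H],R)$-generic condition.
This proves the claim.

The poset $R$ adds a sequence of length $\omega_1$.
Let $\dot p_i$ name its $i$-th term, and for limit $j$ let $\dot a_j$ name a ground model sequence as in the definition of $R$.
Let $W'$ be the set of all $(p,\dot q,\dot r)\in W$ which force $\dot p_i=\check p$ for some fixed $i$.
This set is dense in $W$.
To see this, extend the first two coordinates so that they decide the length and the last term of $\dot r$, and so that $p$ extends this term.
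Then append $p$ to $\dot r$.

By $\PFA$ there is a filter $K\subseteq W'$ with the following properties.
\begin{itemize}
\item For each $\xi<\omega_1$, some $(p,\dot q,\dot r)\in K$ satisfies $p\Vdash\dot q\in\dot E_\xi$.
\item Each $\dot p_i$ and each $\dot a_j$ is decided by a member of $K$, say to be $p_i$ and $a_j$.
\item For each limit $j$ and each $n\in\omega$, there is $i<j$ such that a member of $K$ forces $\dot p_i\leq\dot a_j(n)$.
\end{itemize}
The sequence $\Seq{p_i:i<\omega_1}$ is descending.
If $j$ is a limit and $i<j$, then some term of $a_j$ extends $p_i$, since a member of $K$ forces this statement about ground model objects.
Together with the third property, this shows that $a_j$ is equivalent to $\Seq{p_i:i<j}$.
So $p_j=\Lambda(a_j)=\Lambda(\Seq{p_i:i<j})$, and therefore the $p_i$ have a lower bound $\bar p$.

By the definition of $W'$, the first coordinate of every member of $K$ is one of the $p_i$.
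Hence $\bar p$ forces that the second coordinates of the members of $K$ generate a filter which meets every $\dot E_\xi$.
\end{proof}

\begin{lem}\label{iteration}
Consider an iteration of set length which takes direct or inverse limits, and takes inverse limits at all stages of cofinality at most $\omega_1$.
If every iterand is forced to have a limit operation, then the iteration has one.
\end{lem}
\begin{proof}
Let $\dot\Lambda_\xi$ name the operation on the $\xi$-th iterand.
Given a descending sequence $\Seq{r_i:i<\rho}$ of countable limit length, define its limit $r$ by recursion.
If every $r_i(\xi)$ is trivial, let $r(\xi)$ be trivial.
Otherwise let $r(\xi)$ be a name which $r\rest\xi$ forces to be $\dot\Lambda_\xi(\Seq{r_i(\xi):i<\rho})$.
By (2) this equation also holds in the first case.
A union of at most $\aleph_1$ supports is a support, so $r$ is a condition and a lower bound.

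Properties (1) and (2) follow by induction on $\xi$.
For (1), note that if two sequences are equivalent, then a common lower bound of their restrictions to $\xi$ forces that their $\xi$-th coordinates form equivalent sequences.
If $\Seq{r_i:i<\omega_1}$ is as in (3), then a lower bound for its restrictions to $\xi$ forces that $\Seq{r_i(\xi):i<\omega_1}$ is as in (3).
So a lower bound can again be chosen by recursion on $\xi$, with support the union of the supports.
\end{proof}

\section{The Possible Cardinalities}

In this section we prove Theorems \ref{singular} and \ref{all}.
Fix a linear order $L=\{z_\xi:\xi<\lambda\}$ of singular size $\lambda$ whose smaller suborders are $\sigma$-scattered.
Sending $z\in L$ to the characteristic function of $\{\xi<\lambda:z_\xi<z\}$ preserves the order.
So we may assume that $L$ is a set of words.
Let $S=\down L$.
By Lemma \ref{test}, $\down X$ is predictable whenever $X\subseteq S$ has size less than $\lambda$.
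We have to show that $S$ is predictable.

A \emph{chain} is a tree which is linearly ordered by $\subseteq$.
A tree has \emph{width at most $\mu$} if it is a union of at most $\mu$ chains.
If $R\subseteq R'$ are trees, we say that $R$ is \emph{closed in $R'$} if it contains every word of $R'$ of limit length whose proper initial segments are in $R$.
For $R\subseteq S$, let $\cl(R)$ be the result of adding to $R$ all such words from $S$.
Then $\cl(R)$ is closed in $S$.

We need two observations.
First, assume $R$ is non-empty and closed in a predictable tree $R'$.
Then every predictor for $R$ extends to a predictor for $R'$.
Indeed, each word in $R'$ has a longest initial segment in $R$, so we can use any predictor for $R'$ on $R'\setminus R$.

Second, assume $h$ is a predictor for $R$.
The \emph{$h$-path} of $v\in R$ is the chain consisting of the initial segments of $v$ and of those extensions of $v$ in $R$ along which $h$ makes no further errors.
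Two comparable words with the same number of errors have the same $h$-path.
So if $\mu$ is infinite, the words in a subtree of $R$ of width at most $\mu$ have at most $\mu$ different $h$-paths.

\begin{lem}\label{width}
Assume $\mu<\lambda$ is an infinite cardinal and $R\subseteq S$ is a tree of width at most $\mu$.
Then $R$ is predictable, and $\cl(R)$ has width at most $\mu$.
\end{lem}
\begin{proof}
Write $R$ as a union of chains $b_j$, for $j<\mu$.
Whenever $b_j\not\subseteq b_k$, choose a word in $b_j\setminus b_k$, and let $X$ be the set of chosen words.
Every member of $b_j\cap b_k$ is an initial segment of the word chosen for $j,k$.
So any two of our chains which contain a word $v\notin\down X$ are equal, and such a $v$ has at most one immediate successor in $R$.

Let $X'$ be $X$ together with the shortest word of each non-empty $b_j\setminus\down X$.
Since $|X'|\leq\mu$, there is a predictor $h'$ for $\down X'$.
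Let $h$ agree with $h'$ on $\down X$, and let it predict the unique immediate successor, if there is one, on $R\setminus\down X$.
If $t\in b_j\setminus\down X$ and $u$ is the shortest word in this set, then the errors of $h$ along $t$ are the errors of $h'$ along $u$.
So $h$ is a predictor for $R$.

Suppose $Z\subseteq\cl(R)\setminus R$ has size $\mu^+$.
Since $\mu^+<\lambda$, the first part gives a predictor $g$ for $R\cup Z$.
Every $t\in Z$ lies on the $g$-path of one of its proper initial segments, and this initial segment is in $R$.
There are at most $\mu$ such paths.
But the members of $Z$ are pairwise incomparable, so each path contains at most one of them.
This contradiction shows that $|\cl(R)\setminus R|\leq\mu$, and hence $\cl(R)$ has width at most $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{singular}]
Let $\nu=\cf(\lambda)$.
Fix a continuous increasing sequence $\Seq{\mu_i:i<\nu}$ of cardinals which is cofinal in $\lambda$, with $\mu_0\geq\nu$.
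By recursion on $n\in\omega$ we define, for all $i<\nu$, a tree $S^{i,n}$ of width at most $\mu_i$ which is closed in $S$, and a predictor $h^{i,n}$ for it.

Let $S^{i,0}=\cl(\down\{z_\xi:\xi<\mu_i\})$, with any predictor.
Assume stage $n$ is complete, and write each $S^{k,n}$ as a union of chains $b^{k,n}_\zeta$, for $\zeta<\mu_k$.
Let $S^{i,n+1}$ be the closure of the union of the following chains.
\begin{itemize}
\item[(i)] The chains $b^{k,n}_\zeta$, where $k<\nu$ and $\zeta<\min(\mu_i,\mu_k)$.
\item[(ii)] The $h^{i+1,n}$-paths of the words in $S^{i,n}\cap S^{i+1,n}$.
\end{itemize}
There are at most $\mu_i$ of these chains.
By Lemma \ref{width}, $S^{i,n+1}$ has width at most $\mu_i$ and is predictable.
It contains $S^{i,n}$ as a closed subtree, so we can choose $h^{i,n+1}$ to extend $h^{i,n}$.

Let $S^i=\bigcup_n S^{i,n}$ and $h^i=\bigcup_n h^{i,n}$.
Then $h^i$ is a predictor for $S^i$.
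By (i) and the continuity of the $\mu_i$, the sequence $\Seq{S^i:i<\nu}$ is increasing and continuous.
Its union is $S$.
For $t\in S$, let $i(t)$ be the least $i$ with $t\in S^i$.
Note that $i(t)$ is never a limit ordinal.

We claim that $S^i$ is closed in $S^{i+1}$.
Assume $t\in S^{i+1}$ has limit length and its proper initial segments are in $S^i$.
Choose $v\subsetneq t$ such that $h^{i+1}$ makes no errors along $t$ in $[|v|,|t|)$.
Choose $n$ with $v\in S^{i,n}$ and $t\in S^{i+1,n}$.
Then $t$ is on the $h^{i+1,n}$-path of $v$, so $t\in S^{i,n+1}$ by (ii).

It follows that each $S^i$ is closed in $S$.
Indeed, if $t$ were a counterexample, then $i(t)=k+1$ for some $k\geq i$, and $S^k$ would not be closed in $S^{k+1}$.

Define $h(v)=h^{i(v)}(v)$.
Let $t\in S$ have limit length, and let $i$ be the supremum of the non-decreasing sequence $\Seq{i(t\rest\xi):\xi<|t|}$.
Then $i\leq i(t)$, and equality holds because $S^i$ is closed in $S$.
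Since $i(t)$ is not a limit ordinal, the supremum is attained.
So $h$ agrees with $h^i$ on all sufficiently long initial segments of $t\in S^i$, and the errors of $h$ along $t$ are bounded.
Thus $S$ is predictable, and $L$ is $\sigma$-scattered by Lemma \ref{test}.

For the last assertion of the theorem, note that a minimal non-$\sigma$-scattered order cannot embed into a suborder of smaller size.
So all such suborders are $\sigma$-scattered.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Start with a model of $\PFA$ in which $2^\mu=\mu^+$ for all uncountable $\mu$.
The usual model of $\PFA$, built over a model of $\mathrm{GCH}$ with a supercompact cardinal, has this property.
Let $\Seq{R_\xi:\xi\in\mathrm{Ord}}$ be the Easton support iteration which forces with $P(\kappa)$ at each regular $\kappa\geq\aleph_2$, and is trivial at the other stages.

The iterand at $\kappa$ is $\kappa$-strategically closed, has the $\kappa^+$-chain condition, and has size at most $\kappa^+$.
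So the standard analysis of Easton iterations applies; see \cite{Cummings}.
By induction on regular $\kappa\geq\aleph_2$, $R_\kappa$ has a dense subset of size at most $\kappa$.
Hence $R_{\kappa+1}$ has the $\kappa^+$-chain condition and a dense subset of size at most $\kappa^+$.
The rest of the iteration adds no $\kappa$-sequences of ordinals, and the whole iteration adds no $\omega_1$-sequences of ordinals.
It follows that all cofinalities and the continuum function are preserved, and that the final model satisfies $\ZFC$.
In particular $\kappa^{<\kappa}=\kappa$ holds at stage $\kappa$, as the definition of the iteration requires.

The statement that a given order on $\kappa$ is minimal non-$\sigma$-scattered depends only on the subsets of $\kappa$.
So the order added at stage $\kappa$ keeps this property in the final model.

By Lemmas \ref{PFA} and \ref{iteration}, every $R_\xi$ forces $\PFA$.
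Assume $Q$ is a proper poset in the final model, and $\aleph_1$ dense subsets of $Q$ are given.
For sufficiently large $\xi$, these objects belong to the extension by $R_\xi$, and this extension contains a rank initial segment of the final model which is large enough to determine that $Q$ is proper.
So the required filter exists there, and the final model satisfies $\PFA$.

By $\PFA$, a set of reals of size $\aleph_1$ is a minimal non-$\sigma$-scattered order.
Thus every regular uncountable size occurs.
Countable orders are $\sigma$-scattered, and Theorem \ref{singular} excludes the singular cardinals.
\end{proof}

\end{document}
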